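# Exact Regeneration of Isotropic Rough Surfaces from a Langevin Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Langevin equation fitted to scan lines describes profiles, not surfaces. We prove that if the equation is reversible and has nonnegative Bakry–Émery curvature, then there is a continuous, homogeneous and isotropic random surface on which every straight cut obeys it exactly. The result allows multiplicative noise, any number of components, and any anisotropy described by a norm. Conversely, such surfaces exist for all norms only if the curvature is nonnegative. For a single height variable the condition is an explicit inequality between the drift and diffusion coefficients.

---

Models of contact, friction and transport at rough interfaces need synthetic surfaces that share more with a measured sample than its roughness exponent [1]. Friedrich and Peinke [2] showed how to extract a Fokker–Planck equation from fluctuating data, and their method was soon applied to topography [3,4]. Jafari *et al.* [3] estimated the drift and diffusion coefficients of the height of a copper film. They regenerated its image by iterating the corresponding Langevin equation and smoothing with a model tip. Later work extended such reconstructions to multiscale statistics of one-dimensional records [5]. A Langevin equation, however, governs a single line. It does not say how different lines are tied together, and it is not evident that any surface obeys it in all directions at once.

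Fields with Markovian cuts are known in special cases. Switzer [6] coloured the cells of a Poisson line tessellation independently. Pickard [7] built lattice fields from the law of a $2\times2$ block. Arak and Surgailis constructed polygonal fields with finitely many colours by sweeping a line across the plane, and there are versions on fixed tessellations [8]. Continuous examples are the Gaussian field with exponential covariance, Lévy's Brownian field [9], and certain pointwise functions of these. Two-parameter stochastic calculus gives nonlinear sheets, also on manifolds, but with two distinguished axes [10]. We know of no earlier isotropic construction for a general class of nonlinear diffusions.

In this letter we give such a construction and identify the condition that governs it. The random lines, the four-cell block and the sweep are ideas from [6–9]. The new ingredient is a reversible coupling of two copies of the diffusion, which produces an exact four-cell law whenever the curvature is nonnegative. We also prove a converse and apply the criterion to the coefficients of [3].

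Consider the Itô equation for a profile $X_r$,

$$dX_r=D^{(1)}(X_r)\,dr+\sqrt{2D^{(2)}(X_r)}\,dB_r .\tag{1}$$

A cut can be read in either direction, so only reversible equations are candidates. If the inverse diffusion matrix is used as a Riemannian metric on the state space, a reversible equation has generator

$$L=\Delta-\nabla V\cdot\nabla .\tag{2}$$

We therefore let $M$ be a connected complete Riemannian manifold without boundary, and $V$ a smooth function such that $\pi=e^{-V}\mathrm{vol}$ is a probability measure. We write $X$ for the stationary diffusion generated by (2) and $P_t=e^{tL}$ for its semigroup. The Bakry–Émery curvature [11] is

$$\mathrm{Ric}_V=\mathrm{Ric}+\mathrm{Hess}\,V .\tag{3}$$

For additive noise on $\mathbb R^N$, the condition $\mathrm{Ric}_V\ge0$ says that $V$ is convex.

Fix a norm on the plane. Call points $x_0,\dots,x_k$ *aligned* if $\|x_k-x_0\|=\sum_i\|x_i-x_{i-1}\|$. For the Euclidean norm these are ordered points on a straight line. For the $\ell^1$ norm they are ordered points on a monotone staircase. A *regeneration* of $X$ is a continuous random map $h:\mathbb R^2\to M$ such that, for every aligned sequence,

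$$\big(h(x_i)\big)_{0\le i\le k}\ \overset{\rm law}{=}\ \big(X_{\|x_i-x_0\|}\big)_{0\le i\le k}.\tag{4}$$

**Theorem.** *The following are equivalent.*

*(A) $\mathrm{Ric}_V\ge0$.*

*(B) For every norm there is a regeneration of $X$ whose law is invariant under all translations and all linear isometries of that norm.*

*(C) There is a regeneration of $X$ for the $\ell^1$ norm.*

*If $M=\mathbb R$, then (C) implies (A) even when (4) is assumed only for points on a straight line.*

With the Euclidean norm, (B) gives a homogeneous isotropic surface. All its multipoint height and increment distributions, along every line and at every scale, are exactly those of (1).

We use the following standard facts [11,12]. The operator $L$ is essentially self-adjoint on $C_c^\infty(M)$, and $P_t1=1$. The semigroup has a smooth, positive, symmetric kernel $p_t$ with respect to $\pi$. There is a smooth proper function $f_0\ge0$ with $|\nabla f_0|\le1$, and hence there are compactly supported cut-offs $\chi_n\to1$ with $|\nabla\chi_n|\to0$ uniformly. Bochner's formula reads

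$$\Gamma_2(f):=\tfrac14\big[L^2(f^2)-4L(fLf)+2fL^2f+2(Lf)^2\big]=|\mathrm{Hess}f|^2+\mathrm{Ric}_V(\nabla f,\nabla f).\tag{5}$$

By the Lyons–Zheng decomposition [13], $f(X_t)-f(X_0)$ is half the difference of a forward and a backward martingale. If $|\nabla f|\le1$, both have bracket at most $2t$. The Burkholder inequality, with truncation for unbounded $f$, gives

$$E|f(X_t)-f(X_0)|^q\le c_q\,t^{q/2},\qquad q\ge2 .\tag{6}$$

Finally we need a theorem of Bakry [14]. If $\mathrm{Ric}_V\ge0$, the self-adjoint semigroup $\vec P_t$ of the weighted Hodge Laplacian, acting on vector fields $Y$, satisfies

$$\nabla P_tf=\vec P_t\nabla f\quad(f\in C_c^\infty),\qquad |\vec P_tY|\le P_t|Y| .\tag{7}$$

Clearly (B) implies (C). We prove that (A) implies (B) in three steps, and then turn to the converse.

**The first step** is to construct the heights at the four corners of a block. Fix $\varepsilon>0$, write $p=p_\varepsilon$, and put

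$$w(a_1,a_2,a_3)=p(a_1,a_2)\,p(a_2,a_3).$$

This is the density of $(X_0,X_\varepsilon,X_{2\varepsilon})$ with respect to $\pi^{\otimes3}$. We claim that under (A) there is a law $\mu$ for $(a_1,a_2,a_3,a_4)$, invariant under the symmetries of the square, in which every three cyclically consecutive entries have density $w$.

By parabolic regularity $\vec P_\varepsilon$ has a smooth kernel. Dividing it by $p$, we write

$$\vec P_\varepsilon Y(a)=\int C(a,b)\,Y(b)\,p(a,b)\,\pi(db),$$

with $C(a,b):T_bM\to T_aM$ smooth. Self-adjointness gives $C(b,a)=C(a,b)^*$. Letting $Y$ concentrate at $b$ in (7) shows that the operator norm of $C(a,b)$ is at most one.

We use $C$ as the correlation between the noises of two copies of the diffusion. Let $\rho=p(a,b)\pi(da)\pi(db)$, and for $F,G\in C_c^\infty(M\times M)$ define

$$\mathcal E(F,G)=\int\big[\nabla_aF\cdot\nabla_aG+\nabla_bF\cdot\nabla_bG+\nabla_aF\cdot C\nabla_bG+\nabla_aG\cdot C\nabla_bF\big]\,d\rho .\tag{8}$$

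Since $\|C\|\le1$, the integrand for $G=F$ lies between $0$ and $2(|\nabla_aF|^2+|\nabla_bF|^2)$. The coefficients are smooth, so $\mathcal E$ is the form of a symmetric differential operator and is closable. By the chain rule its closure is a Dirichlet form [15]. Let $\mathcal L$ be its generator and $T_t$ its symmetric, positivity-preserving semigroup on $L^2(\rho)$.

Take $f\in C_c^\infty(M)$. The functions $f(a)\chi_n(b)$ are Cauchy in the form norm, so $f\otimes1$ belongs to the domain of $\mathcal E$. For $u,v\in C_c^\infty(M)$, the definition of $C$ and (7) give

$$\begin{aligned}\mathcal E(f\otimes1,u\otimes v)&=\int\big[(\nabla f\cdot\nabla u)\,P_\varepsilon v+u\,\nabla f\cdot\nabla P_\varepsilon v\big]\,d\pi\\&=\int\nabla f\cdot\nabla(uP_\varepsilon v)\,d\pi=-\int (Lf)(a)\,u(a)\,v(b)\,d\rho .\end{aligned}\tag{9}$$

Linear combinations of the products $u\otimes v$ are dense in the form domain. Hence $\mathcal L(f\otimes1)=(Lf)\otimes1$. This extends to the whole domain of $L$, because $C_c^\infty$ is a core and $f\mapsto f\otimes1$ is an isometry. The form (8) is unchanged when $a$ and $b$ are exchanged, since $C(b,a)=C(a,b)^*$. Therefore

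$$T_t(f\otimes1)=(P_tf)\otimes1,\qquad T_t(1\otimes f)=1\otimes(P_tf).\tag{10}$$

In particular $T_t1=1$, and we may define a probability measure by

$$\int F(a_1,a_2)\,G(a_4,a_3)\,d\mu=\int F\;T_\varepsilon G\;d\rho .\tag{11}$$

Take $G$ to depend on only one of its arguments. Then (10) shows that $(a_1,a_2,a_3)$ and $(a_2,a_1,a_4)$ have density $w$. The symmetry of $T_\varepsilon$ gives the same for $(a_4,a_3,a_2)$ and $(a_3,a_4,a_1)$. Since $w$ is invariant under reversal, averaging $\mu$ over the eight symmetries of the square preserves these marginals. This proves the claim.

The law $\mu$ may be singular, and it is convenient to replace it by a density. Move each of its coordinates independently with $P_\tau$. The result has a density $\tilde m$, whose three-point marginal $\tilde w=P_\tau^{\otimes3}w$ tends to $w$ in $L^1$ as $\tau\to0$. Multiply $\tilde m$ by the smallest of the four values of $\min(1,w/\tilde w)$ on consecutive triples, and call the product $m$. Then $m$ has the symmetries of the square, and

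$$\int m(a_1,a_2,a_3,a_4)\,\pi(da_4)\le w(a_1,a_2,a_3),\qquad \int m\,d\pi^{\otimes4}\ge1-\eta .\tag{12}$$

Here $\eta=4\|\tilde w-w\|_{L^1}$ can be made arbitrarily small. If $\mu$ already has a density, we take that as $m$, with $\eta=0$.

**The second step** glues the blocks together. Take $n$ distinct lines in the plane, no three through one point. They define cells, edges, and some number $\nu$ of vertices. Assign a height in $M$ to every cell. With respect to one copy of $\pi$ per cell, give the assignment the weight

$$W=\prod_{\rm edges}p(a,b)\prod_{\rm vertices}\frac{m(a_1,a_2,a_3,a_4)}{p(a_1,a_2)p(a_2,a_3)p(a_3,a_4)p(a_4,a_1)} .\tag{13}$$

Here $a,b$ are the heights on the two sides of an edge, and $a_1,\dots,a_4$ are those around a vertex. The expression singles out no direction.

By a *front* we mean a doubly infinite polygonal line with finitely many pieces that avoids the vertices. We require its directions to lie in an open sector, of angle less than $180^\circ$, containing no direction parallel to any of the $n$ lines. A front crosses each line exactly once, and so visits $n+1$ cells. Let $w_n$ be the density of $(X_0,X_\varepsilon,\dots,X_{n\varepsilon})$. We claim that

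$$Z:=\int W\ge1-\nu\eta,\quad\text{and the marginal of $W$ on the cells of any front is at most } w_n .\tag{14}$$

To prove this, choose a vector $e$ such that the translates of the given front by $te$, $t\in\mathbb R$, cover each point of the plane once. Every translate meets every line once, so $t$ is strictly monotone along each line. Each vertex thus has two incoming and two outgoing edges.

Start with $t$ so negative that no vertex has been passed, and let $t$ increase. When a vertex is passed, three consecutive cells $a_1,a_2,a_3$ of the front are replaced by $a_1,a_4,a_3$. The cell $a_4$ has not been visited before, since it lies in the quadrant between the outgoing half-lines, which earlier translates do not enter. Vertices passed simultaneously involve disjoint pairs of lines and may be treated in any order.

Every edge is either crossed by the initial front or outgoing at exactly one vertex. Consequently

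$$W=w_n(\text{initial front})\prod_{j=1}^{\nu}\frac{m(a_1^j,a_2^j,a_3^j,a_4^j)}{w(a_1^j,a_2^j,a_3^j)} .\tag{15}$$

Let $W_j$ be this product stopped after $j$ vertices, and $g_j$ its marginal on the current front. Then $g_0=w_n$. If $g_{j-1}\le w_n$, integrating out $a_2^j$ and using (12) with the symmetry of $m$ gives $g_j\le w_n$. The mass lost at this step is

$$\int g_{j-1}\Big(1-\frac{\int m\,\pi(da_4)}{w}\Big)\le\int\Big(w-\int m\,\pi(da_4)\Big)\,d\pi^{\otimes3}\le\eta .$$

Summing over the vertices bounds $Z$. The given front is one of those met in the sweep, say the $j$th. By (12), integrating out the later cells, last first, can only decrease the weight. The marginal of $W$ on that front is therefore at most $g_j\le w_n$, which proves (14).

It follows that, under the single probability law $W/Z$, the heights along every front are within total variation distance $\nu\eta$ of the chain $(X_{i\varepsilon})_{0\le i\le n}$.

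**The third step** randomizes the lines and removes the discretization. Every norm on the plane can be written as

$$\|x\|=\int_{S^1}|u\cdot x|\,\sigma(du)\tag{16}$$

with a finite measure $\sigma$, because every centrally symmetric planar convex body is a zonoid [16]. For the Euclidean norm $\sigma$ is uniform.

Draw lines $\{x:u\cdot x=s\}$ from a Poisson process of intensity $\varepsilon^{-1}\sigma(du)\,ds$ on $|s|\le1/\varepsilon$. Almost surely they are finitely many and distinct, no three are concurrent, and none contains a prescribed point. Given the lines, choose $\tau$ so that $\nu\eta\le\varepsilon$, and draw the heights from $W/Z$. Call the resulting piecewise constant surface $h_\varepsilon$.

Let $x_0,\dots,x_k$ be distinct aligned points in the disc of radius $1/\varepsilon$. By (16), equality in the triangle inequality means that for each $u$ in the support of $\sigma$, no two of the numbers $u\cdot(x_i-x_{i-1})$ have strictly opposite signs. The norm is therefore linear on the convex cone $S$ generated by the increments. In particular $S$ has angle less than $180^\circ$, and none of our lines is parallel to an interior direction of $S$.

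We can now move the points slightly, without changing their cells, so that they lie in order on a front. For its sector we use the interior of $S$, or a thin sector next to $S$ if $S$ is a ray. The second step gives

$$d_{\rm TV}\Big(\big(h_\varepsilon(x_i)\big)_i,\ \big(X_{\varepsilon N_i}\big)_i\Big)\le\varepsilon .\tag{17}$$

Here $N_i$ is the number of lines separating $x_0$ from $x_i$, and $X$ is independent of the lines. By (16), $N_i$ is Poisson with mean $\|x_i-x_0\|/\varepsilon$. Since $X$ is continuous, $(h_\varepsilon(x_i))_i$ converges in law to the right side of (4) as $\varepsilon\to0$.

The one-point laws converge to $\pi$ and so are tight. A diagonal subsequence therefore gives a limit field $h$ on $\mathbb Q^2$ that satisfies (4) for rational aligned sequences.

Supplement $f_0$ by functions $f_1,f_2,\ldots\in C_c^\infty(M)$ that separate points and have $|\nabla f_j|\le1$. The map $(f_j)_{j\ge0}$ is a homeomorphism of $M$ onto a closed subset of $\mathbb R^{\mathbb N}$. Any two points are aligned, so (6) yields

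$$E|f_j(h(x))-f_j(h(y))|^6\le c_6\|x-y\|^3 .\tag{18}$$

By the Kolmogorov–Chentsov theorem [17], $h$ extends to a continuous $M$-valued field on the plane. Every aligned sequence is a limit of rational aligned sequences: use rational increments in the interior of $S$, or rational lines if $S$ is a ray. Hence (4) holds in general, and $h$ is a regeneration.

It remains to obtain the invariance. The laws of all regenerations form a nonempty, convex, closed set, which translations and linear isometries map into itself. Their one-point laws equal $\pi$ and they satisfy (18), so the set is tight for locally uniform convergence, and hence compact.

Average one such law over the translations in a disc of radius $R$. Shifting this average by a fixed vector changes it by $O(1/R)$ in total variation, so any limit point as $R\to\infty$ is translation invariant. Finally, average over the compact group of linear isometries of the norm. This preserves translation invariance and proves (B).

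**For the converse**, assume (C). Let $a_1,\dots,a_4$ be the heights at consecutive corners of a square of side $t$ with sides parallel to the axes. Any three consecutive corners are aligned. For $f\in C_c^\infty(M)$ put

$$Q=f(a_1)-f(a_2)+f(a_3)-f(a_4).$$

Each term of $Q^2$, together with $a_1$, involves at most three consecutive corners. Thus (4) determines the conditional expectation:

$$E[Q^2\mid a_1]=f^2+2P_t(f^2)+P_{2t}(f^2)-4fP_tf+2fP_{2t}f+2(P_tf)^2-4P_t(fP_tf).\tag{19}$$

Multiply by a nonnegative $\varphi\in C_c^\infty(M)$, integrate against $\pi$, and expand in $t$. The expansion is legitimate in $L^2$, because all the functions lie in the domain of $L^2$, the square of the generator; in the last term we first move the outer $P_t$ onto $\varphi$. The terms of orders $1$ and $t$ cancel. The coefficient of $t^2$ is the bracket in (5), so

$$0\le E[\varphi(a_1)Q^2]=4t^2\int\varphi\,\Gamma_2(f)\,d\pi+o(t^2).\tag{20}$$

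Hence $\Gamma_2(f)\ge0$ everywhere. At any given point we may choose $f$ with a prescribed gradient and zero Hessian, and (5) gives (A).

Now let $M=\mathbb R$, and assume (4) for the $\ell^1$ norm only on straight lines. Put $A_s=h(s,0)$ and $A'_s=h(s,t)$ for $0\le s\le1$. Each has the law of $X$. Take a smooth $f$ whose derivative is nonnegative and compactly supported. Let $\delta_j$ denote the increment over $[j/n,(j+1)/n]$, and $\langle\cdot,\cdot\rangle$ the inner product of $L^2(\pi)$. The two-point laws alone give

$$E\sum_{j=0}^{n-1}\delta_jf(A)\,\delta_jf(A')=2n\,\langle f,(P_t-P_{t+1/n})f\rangle\ \longrightarrow\ -2\langle Lf,P_tf\rangle .\tag{21}$$

By Taylor's formula, the $j$th summand is at most

$$\tfrac12f'(A_{j/n})f'(A'_{j/n})\big[(\delta_jA)^2+(\delta_jA')^2\big]+c\big(|\delta_jA|^3+|\delta_jA'|^3\big).$$

By (6), the cubic terms have total expectation $O(n^{-1/2})$.

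The measure that puts mass $(\delta_jA)^2$ at $j/n$ converges weakly, in probability, to the quadratic variation $2\,ds$. Its total mass has bounded second moment by (6). The same holds for $A'$. The weight $f'(A_s)f'(A'_s)$ is bounded and continuous in $s$, so the expectation of the quadratic terms tends to $2\langle f',P_tf'\rangle$. Therefore

$$-\langle Lf,P_tf\rangle\le\langle f',P_tf'\rangle .\tag{22}$$

At $t=0$ this is an equality. Differentiating there gives $\int(Lf)^2d\pi\ge\int(f'')^2d\pi$. Integration by parts shows that the difference of these two integrals is $\int V''(f')^2d\pi$. Since $f'$ is an arbitrary nonnegative test function, $V''\ge0$. This completes the proof of the theorem. ∎

For a single height $h$, the criterion can be read from the measured coefficients. Suppose that they are smooth, that $D^{(2)}>0$, that $z=\int dh/\sqrt{D^{(2)}}$ ranges over the whole line, and that the stationary density is normalizable. In the variable $z$, Eq. (1) has generator (2), with

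$$-\frac{dV}{dz}=\frac{D^{(1)}}{\sqrt{D^{(2)}}}-\partial_h\sqrt{D^{(2)}} .$$

Differentiating once more turns (A) into

$$\kappa(h):=-\partial_hD^{(1)}+\frac{D^{(1)}\,\partial_hD^{(2)}}{2D^{(2)}}+\frac{\partial_h^2D^{(2)}}{2}-\frac{(\partial_hD^{(2)})^2}{4D^{(2)}}\ \ge\ 0 .\tag{23}$$

A monotone transformation of a Gaussian field with exponential covariance gives only the case of constant $\kappa>0$. The theorem covers every nonnegative function $\kappa$.

For a linear drift $D^{(1)}=-\gamma h$ and a quadratic diffusion coefficient $D^{(2)}=\beta_0+\beta_1h+\beta_2h^2$, Eq. (23) becomes

$$\kappa(h)=\frac{2\gamma(2\beta_0+\beta_1h)+4\beta_0\beta_2-\beta_1^2}{4D^{(2)}(h)} .\tag{24}$$

If $\beta_1=0$ and $\gamma,\beta_0,\beta_2>0$, this is positive everywhere. We then obtain isotropic surfaces with exact Langevin cuts and heavy-tailed Student height distributions.

The copper film of [3] has $\gamma=0.01$, $\beta_0=0.088$, $\beta_1=-0.004$ and $\beta_2=5.19\times10^{-5}$. The numerator of (24) is

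$$8\times10^{-5}\,(44-h)+2.2688\times10^{-6},$$

which is positive for all $h\le44$. This remains true if $D^{(2)}$ is halved, as in the noise convention of the Langevin equation printed there.

Slightly above $h=44$ the extrapolated polynomial fit violates (23), but such heights have no practical weight. Since $D^{(2)}\le0.088$ on $[0,44]$, the stationary density at $44$ is at most $[0.088/D^{(2)}(44)]\,e^{-110}<10^{-46}$ times its value at $0$. We continue $V$ smoothly and convexly beyond this height, with $V''=1$ far away. The theorem then gives an isotropic surface whose cuts have exactly the published coefficients at all heights $h\le44$.

The theorem also applies to vector and orientation data. For example, the sphere has positive Ricci curvature. There is therefore an isotropic planar field of unit vectors that performs spherical Brownian motion along every line.

Some remarks on the scope of the result are in order. Equation (15) is a sampling rule for $h_\varepsilon$. One draws a Markov chain on the initial front, and then one new height at each vertex from the density $m/w$. The missing mass is treated as a failure, after which the sweep is restarted; this has probability at most $\varepsilon$. Apart from the total variation error in (17), a cut is the exact profile read at $\varepsilon N$ instead of $r$. For $|\nabla f|\le1$ the resulting error obeys

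$$E|f(X_{\varepsilon N})-f(X_r)|^2\le2E|\varepsilon N-r|\le2\sqrt{\varepsilon r}.$$

The continuous surface is obtained by compactness and averaging, and we do not claim that it is unique. Its cuts have the small-scale roughness exponent $1/2$ of any nondegenerate diffusion. The exponent $0.83$ that [3] measured below the Markov length lies outside Eq. (1) and still requires a smoothing step. The necessity of (A) is proved through the $\ell^1$ norm. We do not decide which equations with somewhere negative curvature admit a regeneration for the Euclidean norm alone.

In summary, a reversible Langevin equation with nonnegative Bakry–Émery curvature is obeyed by every straight cut of some continuous, homogeneous and isotropic random surface. Nonnegative curvature is also necessary and sufficient for exact regeneration under all norms. For height data, the condition is the inequality (23), which can be tested directly on the first two Kramers–Moyal coefficients.

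---

[1] A.-L. Barabási and H. E. Stanley, *Fractal Concepts in Surface Growth* (Cambridge University Press, 1995).

[2] R. Friedrich and J. Peinke, Phys. Rev. Lett. **78**, 863 (1997).

[3] G. R. Jafari, S. M. Fazeli, F. Ghasemi, S. M. Vaez Allaei, M. Reza Rahimi Tabar, A. Iraji zad and G. Kavei, Phys. Rev. Lett. **91**, 226101 (2003); cond-mat/0312455.

[4] M. Waechter *et al.*, "Stochastic analysis of surface roughness," physics/0310159; "Stochastic analysis of different rough surfaces," physics/0404015.

[5] A. P. Nawroth and J. Peinke, Phys. Lett. A **360**, 234 (2006); J. Peinke, M. R. Rahimi Tabar and M. Wächter, Annu. Rev. Condens. Matter Phys. **10**, 107 (2019).

[6] P. Switzer, Ann. Math. Statist. **36**, 1859 (1965).

[7] D. K. Pickard, Adv. Appl. Probab. **12**, 655 (1980).

[8] T. Arak and D. Surgailis, Probab. Theory Relat. Fields **80**, 543 (1989) and **89**, 319 (1991); T. Arak, P. Clifford and D. Surgailis, Adv. Appl. Probab. **25**, 348 (1993); M. N. M. van Lieshout, arXiv:1204.2664.

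[9] N. N. Chentsov, Theory Probab. Appl. **2**, 265 (1957).

[10] B. Hajek, Ann. Probab. **10**, 451 (1982); J. R. Norris, J. Funct. Anal. **132**, 273 (1995).

[11] D. Bakry and M. Émery, Lecture Notes in Math. **1123**, 177 (1985); D. Bakry, I. Gentil and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014).

[12] A. Grigor'yan, *Heat Kernel and Analysis on Manifolds* (American Mathematical Society, 2009).

[13] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[14] D. Bakry, "Étude des transformations de Riesz dans les variétés riemanniennes à courbure de Ricci minorée," Lecture Notes in Math. **1247**, 137 (1987).

[15] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed. (de Gruyter, 2011), Sec. 3.1.

[16] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed. (Cambridge University Press, 2014), Sec. 3.5.

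[17] O. Kallenberg, *Foundations of Modern Probability*, 2nd ed. (Springer, 2002).
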